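\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{othertheorem}{Theorem}
\renewcommand{\theothertheorem}{\Alph{othertheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}

\title[Flips in arbitrary genus]{The edges of a random unicellular map, and the mixing time of flips on surfaces of arbitrary genus.}
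\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that random edge flips on the one-vertex triangulations of the orientable surface of genus $g$ mix in time polynomial in $g$. More generally, we obtain a polynomial bound, with an exponent independent of the genus, for the triangulations of a polygon with handles. The same holds for closed triangulations with any number of vertices, weighted by their number of spanning trees.

The proof starts from Chapuy's slicing of a unicellular map into a tree. We use it to show that, whatever the genus and the vertex degrees, each edge of a random unicellular map has a bounded total influence on the other ones.
\end{abstract}

\maketitle

\section{Introduction.}

To \emph{flip} an edge of a triangulation is to replace it by the other diagonal of the quadrilateral around it. Flips connect all the triangulations of a surface with a given vertex set (\cite{Ha}). They describe the adjacency between the top cells of moduli space (\cite{Pe}), and physicists have used them to simulate random surfaces since the eighties (\cite{KKM}). How many random flips are needed to reach equilibrium?

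For a convex polygon, Molloy, Reed and Steiger (\cite{MRS}) and McShine and Tetali (\cite{MT}) showed that polynomially many suffice, and the exponent has since been lowered (see for example \cite{EF}). On the sphere, Budzinski (\cite{Bu}) gave a lower bound for triangulations, and Caraceni and Stauffer (\cite{CS}) gave a polynomial upper bound for quadrangulations. In each \emph{fixed} genus, Gross and \v{S}arkovi\'c (\cite{GS}) obtained polynomial mixing for a related chain on chord diagrams.

Much less is known when the genus grows, although the geometry of a single triangulation of large genus is increasingly well understood (\cite{BL,Li}). The diameter of the flip graphs has been estimated (\cite{DP,PP}): for one-vertex triangulations it has order $g\log g$. But a small diameter does not exclude bottlenecks, and to our knowledge no polynomial bound on the mixing time was known. The planar proofs go through states made of two independent pieces. This is not possible here, since only an exponentially small proportion of the one-vertex triangulations of genus $g$ consist of two pieces of genus $g/2$ joined along an edge.

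In this article we answer the question in every genus for triangulations without inner vertices. For the surface of genus $g$ with one boundary carrying $p$ vertices, and also for the closed surface with a single vertex (the case $p=0$), Theorem~\ref{thm:flip} gives
$$t_{\mathrm{mix}}\leq (6g+2p)^{C},$$
where $C$ is an absolute constant. Theorem~\ref{thm:tree} extends the bound to closed triangulations with arbitrary genus and number of vertices, under the spanning-tree weighting of \cite{KKM}. For the unweighted measure, polynomial mixing in $g$ follows for any fixed number of vertices. Our exponent is large, so for convex polygons the earlier bounds are better.

The main tool comes from Chapuy's paper \cite{Ch1}: the genus of a one-face map can be removed by slicing vertices, until a plane tree remains. We use this idea in the exact form that it took in \cite{Ch2,CFF}. The sizes of the slices are encoded by a random set of half-edges, constrained only by its cardinality and by one parity condition at each vertex. It turns out that the probability of any edge can be read on this set, and that conditioning on an edge moves only boundedly many of its elements. This is a \emph{spectral independence} property in the sense of \cite{ALO}, and the local-to-global argument of \cite{AL,ALO} then applies.

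{\bf Organization of the paper:} Section~\ref{sec:maps} fixes the notation, and Section~\ref{sec:cut} computes edge probabilities by slicing. The key lemma is in Section~\ref{sec:key}. It is applied in Section~\ref{sec:resample} to a chain on maps with arbitrary degrees, which is compared to flips in Section~\ref{sec:flips}. Section~\ref{sec:many} deals with triangulations having many vertices.

\section{Maps and flips.}\label{sec:maps}

\subsection{Definitions}

\begin{definition}
A \emph{map} on a set $\Omega$ of $2n$ \emph{half-edges} is a pair $(\sigma,\alpha)$ of permutations of $\Omega$, where $\alpha$ is a perfect matching. Its \emph{vertices}, \emph{edges} and \emph{faces} are the cycles of $\sigma$, $\alpha$ and $\sigma\alpha$. It is \emph{unicellular} if it has one face. For a given $\sigma$, we let $\cU(\sigma)$ be the set of all $\alpha$ such that $(\sigma,\alpha)$ is unicellular.
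\end{definition}

We identify $\alpha$ with its set of $n$ edges, and we use freely the picture of a map as a fat graph, with its corners and sides of edges. A unicellular map with $\ell$ vertices has genus $g$ given by $\ell=n+1-2g$. It has at most $2n$ automorphisms. A map is \emph{precubic} if all its vertices have degree $1$ (the \emph{leaves}) or $3$.

Let $(X_0,X_1)$ be a step of a reversible Markov chain under its stationary law $\pi$. The \emph{relaxation time} $t_{\mathrm{rel}}$ is the least constant such that, for all real functions $F$,
$$\Var_\pi F\leq t_{\mathrm{rel}}\cdot\tfrac12\,\EE\big[(F(X_0)-F(X_1))^2\big].$$
Suppose that the chain stays in place with probability at least $1/2$. Then the time needed to come within total variation $1/4$ of $\pi$, from the worst starting point, satisfies (\cite[Chapter~12]{LP}):
\begin{equation}\label{eq:mix}
t_{\mathrm{mix}}\leq \big\lceil t_{\mathrm{rel}}\log(4/\min\pi)\big\rceil .
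\end{equation}
The letters $c,C$ denote positive absolute constants, which may change from line to line.

\subsection{The flip walk}

Let $g,p\geq0$ be such that $n=6g+2p-3\geq 3$. We let $\cT_{g,p}$ be the set of precubic unicellular maps of genus $g$ with $p$ leaves, up to isomorphism. If $p\geq1$, one leaf is distinguished as the \emph{root}. These maps have $n$ edges.

By duality, $\cT_{g,0}$ is the set of one-vertex triangulations of the closed surface of genus $g$. For $p\geq 1$, $\cT_{g,p}$ is the set of triangulations of the surface of genus $g$ with one boundary, whose vertices are $p$ numbered boundary points. Triangulations are always considered up to orientation-preserving homeomorphism.

An edge is \emph{inner} if it is not incident to a leaf. Its endpoints are distinct, because a loop at a vertex of degree $3$ bounds a face. To flip it, contract it, and expand the resulting vertex of degree $4$ in the other way compatible with the cyclic order.

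\begin{definition}
The \emph{flip walk} on $\cT_{g,p}$ picks one of the $n$ edges uniformly and, if it is inner, flips it with probability $1/2$.
\end{definition}

This walk is reversible for $\pi(\ft)\propto1/|\Aut\ft|$, which is the uniform law when $p\geq1$.

\subsection{Contracting a pair of half-edges}

Let $n\geq2$ and $e=\{a,b\}\subset\Omega$. We define two words $I,J$, possibly empty, and a permutation $\sigma/e$ of $\Omega\setminus e$:
\begin{itemize}
\item if $a$ and $b$ lie in different cycles $(a\,I)$ and $(b\,J)$ of $\sigma$, replace these cycles by $(I\,J)$;
\item if they lie in the same cycle $(a\,I\,b\,J)$, replace it by $(I)(J)$. We then call $e$ a \emph{loop}.
\end{itemize}
The pair $e$ is \emph{degenerate} if one of the new cycles is empty.

\begin{lemma}\label{lem:contract}
A degenerate pair belongs to no element of $\cU(\sigma)$. For any other pair $e$, the mapping $\alpha\mapsto\alpha\setminus\{e\}$ is a bijection from $\{\alpha\in\cU(\sigma):e\in\alpha\}$ to $\cU(\sigma/e)$.
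\end{lemma}
\begin{proof}
Write $\alpha=(a\,b)\alpha'$ and $\sigma'=\sigma(a\,b)$, so that $\sigma\alpha=\sigma'\alpha'$. Erasing $a$ and $b$ from the cycles of $\sigma'$ gives $\sigma/e$. As $\alpha'$ fixes $a$ and $b$, erasing them from the cycles of $\sigma'\alpha'$ gives $(\sigma/e)\alpha'$. A whole cycle disappears in this operation exactly when $\sigma'$ has a cycle inside $e$, that is, when $e$ is degenerate.
\end{proof}

\section{Slicing the vertices: cut sets.}\label{sec:cut}

\subsection{From maps to trees}

A \emph{decorated tree} is a rooted plane tree together with a permutation of its vertices whose cycles all have odd length. Its \emph{underlying graph} is obtained by gluing the vertices of each cycle together. Iterating the slicing operation of \cite{Ch1,Ch2} leads to the following result, where maps are rooted at a half-edge.

\begin{othertheorem}[\cite{CFF}]\label{thm:cff}
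Let $G$ be a multigraph with $n$ edges and $n+1-2g$ vertices. The number of decorated trees with underlying graph $G$ is $4^g$ times the number of rooted unicellular maps with underlying graph $G$.
\end{othertheorem}

Each vertex is thus cut into an odd number of slices, and there are $n+1$ slices in all.

\begin{definition}
A \emph{cut set} of $\sigma$ is a subset of $\Omega$ of cardinality $n+1$ which contains an odd number of elements of each cycle of $\sigma$. The set of cut sets is denoted $\cA(\sigma)$.
\end{definition}

The next formula is a rewriting of one of Walsh and Lehman (\cite{WL}). Its derivation from Theorem~\ref{thm:cff} follows \cite{CFF}.

\begin{lemma}\label{lem:count}
If $\sigma$ has $\ell$ cycles, then $|\cU(\sigma)|=(n-1)!\;2^{\ell-n-1}\,|\cA(\sigma)|$.
\end{lemma}
\begin{proof}
Both sides vanish unless $\ell=n+1-2g$ for an integer $g\geq0$. Let $d_1,\dots,d_\ell$ be the cycle lengths. Let $u$ be the number of rooted unicellular maps with numbered vertices of degrees $d_1,\dots,d_\ell$. Choosing a first half-edge at each vertex gives $2n|\cU(\sigma)|=u\prod_i d_i$.

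We now count decorated trees with numbered cycles, where the $i$-th cycle has length $k_i$ and total degree $d_i$. Choose a starting point in each cycle, which multiplies the count by $\prod_i k_i$. The degrees along the $i$-th cycle form one of $\binom{d_i-1}{k_i-1}$ compositions. There are $2n(n-1)!$ rooted plane trees with $n+1$ numbered vertices of prescribed positive degrees summing to $2n$. Summing over odd $k_i$ with $\sum_i k_i=n+1$, Theorem~\ref{thm:cff} gives:
$$4^g|\cU(\sigma)|=(n-1)!\sum_{(k_i)}\prod_i\frac{d_i}{k_i}\binom{d_i-1}{k_i-1}=(n-1)!\sum_{(k_i)}\prod_i\binom{d_i}{k_i}.\qedhere$$
\end{proof}

\subsection{The probability of an edge}

From now on $\cU(\sigma)\neq\emptyset$, $\alpha$ is uniform in $\cU(\sigma)$, and $A$ is uniform in $\cA(\sigma)$. For a pair $e$, let $\mathcal{E}_e$ be the event that $|A\cap e|=1$ and, if $e$ is a loop, that moreover $|A\cap I|$ is odd. For a loop with $|A\cap e|=1$, the numbers $|A\cap I|$ and $|A\cap J|$ have the same parity, so $I$ and $J$ play the same role. We set:
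$$q(e)=\PP(|A\cap e|=1),\qquad
\kappa(e)=\begin{cases}\EE\big[\mathbf{1}_{|A\cap e|=1}(-1)^{|A\cap I|}\big]&\text{if $e$ is a loop,}\\ 0&\text{otherwise.}\end{cases}$$

\begin{proposition}\label{prop:edge}
For $n\geq2$ and every pair $e$, one has:
\begin{equation}\label{eq:edge}
\PP(e\in\alpha)=\frac{q(e)-\kappa(e)}{n-1}.
\end{equation}
If this is positive, then conditionally on $\mathcal{E}_e$ the set $A\setminus e$ is uniform in $\cA(\sigma/e)$.
\end{proposition}
\begin{proof}
The numerator equals $2\PP(\mathcal{E}_e)$ for a loop, and $\PP(\mathcal{E}_e)$ otherwise. If $e$ is degenerate, $\mathcal{E}_e$ is empty and both sides vanish. Assume that it is not. On $\mathcal{E}_e$, the set $A\setminus e$ is then a cut set of $\sigma/e$.

Suppose that $e$ is not a loop. A cut set of $\sigma/e$ has an even intersection with exactly one of $I$ and $J$. It extends to an element of $\mathcal{E}_e$ in exactly one way, by adding $a$ or $b$ accordingly. Since $\sigma/e$ has $\ell-1$ cycles, Lemmas~\ref{lem:contract} and~\ref{lem:count} give $(n-1)\PP(e\in\alpha)=|\cA(\sigma/e)|/|\cA(\sigma)|=\PP(\mathcal{E}_e)$.

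If $e$ is a loop, either $a$ or $b$ can be added, so there are exactly two extensions. Now $\sigma/e$ has $\ell+1$ cycles, and $(n-1)\PP(e\in\alpha)=4|\cA(\sigma/e)|/|\cA(\sigma)|=2\PP(\mathcal{E}_e)$.
\end{proof}

\section{The influence of an edge: the key lemma.}\label{sec:key}

\subsection{The key lemma}

\begin{lemma}\label{lem:key}
There is an integer $K\geq3$ such that for all $n\geq3$, all $\sigma$, and all pairs $e$ with $\PP(e\in\alpha)>0$:
$$\sum_{f}\big|\PP(f\in\alpha\mid e\in\alpha)-\PP(f\in\alpha)\big|\leq K,$$
where the sum runs over all pairs of half-edges.
\end{lemma}

We need one estimate for each of the two terms of (\ref{eq:edge}). Consider a finite set partitioned into nonempty blocks $B_1,\dots,B_m$. For $\epsilon\in\{0,1\}^m$, let $\cA(\epsilon,s)$ be the family of subsets of cardinality $s$ whose intersection with each $B_i$ has parity $\epsilon_i$.

\begin{lemma}\label{lem:coupling}
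Suppose that $\epsilon$ and $\epsilon'$ differ in $j$ coordinates, and that $\cA(\epsilon,s)$ and $\cA(\epsilon',s)$ are nonempty. Then uniform elements $A,A'$ of these families can be coupled so that $|A\triangle A'|\leq4j$.
\end{lemma}

\begin{lemma}\label{lem:kappa}
For all $\sigma$, one has $\sum_f|\kappa(f)|\leq Cn$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We assume these two lemmas for the moment. Write $e=\{a,b\}$. Take as blocks $\{a\}$, $\{b\}$, $I$, $J$ and the cycles of $\sigma$ that avoid $e$, discarding empty blocks. Given the vector $\epsilon$ of its parities, $A$ is uniform in $\cA(\epsilon,n+1)$. At most four coordinates of $\epsilon$ are random, and $\mathcal{E}_e$ depends only on $\epsilon$. Let $A'$ have the law of $A$ conditioned on $\mathcal{E}_e$. Sampling the two parity vectors first and applying Lemma~\ref{lem:coupling}, we can couple $A$ and $A'$ so that $|A\triangle A'|\leq16$.

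Let $q',\kappa'$ be the quantities attached to $\sigma/e$. For $f$ disjoint from $e$, Proposition~\ref{prop:edge} gives $q'(f)=\PP(|A'\cap f|=1)$. At most $32n$ pairs meet $A\triangle A'$, so that
$$\sum_{f\cap e=\emptyset}|q(f)-q'(f)|\leq32n.$$
By Lemma~\ref{lem:contract}, and by (\ref{eq:edge}) applied to $\sigma$ and $\sigma/e$, such a pair $f$ contributes at most
$$\frac{|q(f)-q'(f)|}{n-1}+\frac{q'(f)}{(n-1)(n-2)}+\frac{|\kappa(f)|}{n-1}+\frac{|\kappa'(f)|}{n-2}.$$
Each of the four terms has a bounded sum over $f$: the second because there are fewer than $2n^2$ pairs, and the last two by Lemma~\ref{lem:kappa}. Finally, since $\alpha$ is a matching, the pairs that meet $e$ contribute at most $3$ in total.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:coupling}}

Say that two nonempty families are \emph{within distance $d$} if their uniform elements can be coupled with a symmetric difference of size at most $d$. Such distances add along a path. We claim that, whenever both families are nonempty:
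\begin{itemize}
\item[i.] $\cA(\epsilon,s)$ and $\cA(\epsilon,s+2)$ are within distance $2$;
\item[ii.] $\cA(\epsilon,s)$ and $\cA(\tilde\epsilon,s+1)$ are within distance $3$, if $\tilde\epsilon$ differs from $\epsilon$ in one coordinate, say the first.
\end{itemize}
The first claim is a case of Efron's monotonicity theorem (\cite{Ef}). We prove both together.

Let $\delta=2$ in case i and $\delta=1$ in case ii, and put $b(k)=\binom{|B_1|}{k}$. Let $\rho(y)$ be the number of subsets of $B_2\cup\dots\cup B_m$ of size $y$ with the prescribed parities. It is supported on one parity class. Along this class it is log-concave without internal zeros, as a convolution of such sequences.

Let $Y$ and $Y'$ be the numbers of elements outside $B_1$ in the two random sets. The laws of $Y$, $Y'$ and $Y+2$ are respectively proportional to
$$\rho(y)\,b(s-y),\qquad \rho(y)\,b(s+\delta-y),\qquad \rho(y-2)\,b(s+2-y).$$
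Let $w,w'$ be two consecutive weights of this list. The log-concavity of $b$ and $\rho$ gives $w'(x)w(y)\leq w(x)w'(y)$ for $x<y$. Hence the three laws are stochastically increasing, and the coupling by quantiles satisfies $Y'\in\{Y,Y+2\}$.

Given $Y$ and $Y'$, we take the parts inside $B_1$ to be initial segments of a common uniform ordering of $B_1$. If $Y'=Y$, we take the parts outside $B_1$ equal, and the difference has size $\delta$. If $Y'=Y+2$, which forces $m\geq2$, we couple these parts by claim i for $m-1$ blocks, and the difference has size at most $2+(2-\delta)$. Both claims follow by induction on $m$.

Now change the $j$ parities one at a time. Adding or removing one element of the relevant block shows that, from a nonempty family of total size $t$, at least one of the new families of total size $t\pm1$ is nonempty. By claim ii, we reach within distance $3j$ a nonempty family $\cA(\epsilon',s')$ with $|s'-s|\leq j$. The feasible sizes for $\epsilon'$ form an arithmetic progression of step $2$. So claim i leads to $\cA(\epsilon',s)$ within a further distance $j$.\qed

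\subsection{Proof of Lemma~\ref{lem:kappa}}

Let $S$ be a uniform subset of size $m$ of $\{1,\dots,D\}$, and let $c_i=\big|\EE(-1)^{|S\cap\{1,\dots,i\}|}\big|$. We first show:
\begin{equation}\label{eq:parity}
\sum_{i=0}^Dc_i\leq \frac{C(D+1)^2}{(m+1)(D-m+1)}.
\end{equation}
This is clear if $m\in\{0,D\}$. Otherwise, set $\theta=m/D$ and $t=\lfloor\min(i,D-i)/2\rfloor$. Choose $t$ disjoint pairs, each having one element in $\{1,\dots,i\}$ and one outside. Call a pair \emph{split} if it contains exactly one element of $S$. Exchanging the elements of the first split pair is an involution that reverses the sign. So $c_i$ is at most the probability that no pair is split.

The trace of $S$ on these $2t\leq D/2$ points has a density with respect to independent Bernoulli$(\theta)$ variables, and this density is at most
$$\frac{\max_k\PP(\mathrm{Bin}(D-2t,\theta)=k)}{\PP(\mathrm{Bin}(D,\theta)=m)}\leq C.$$
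Indeed, by the usual binomial estimates, the numerator is at most $C(D\theta(1-\theta))^{-1/2}$ and the denominator is at least $c(D\theta(1-\theta))^{-1/2}$. Therefore $c_i\leq C(1-2\theta(1-\theta))^t$. Each value of $t$ occurs at most four times, so $\sum_ic_i\leq C/(\theta(1-\theta))$, which gives (\ref{eq:parity}).

Now fix a cycle of $\sigma$ of length $d\geq2$, and condition on the number $k$ of its elements that lie in $A$. A pair $f$ of this cycle satisfies $|A\cap f|=1$ with probability $\frac{2k(d-k)}{d(d-1)}$, so we may assume $k<d$. Given this event, $A\cap(I\cup J)$ is a uniform subset of size $m=k-1$ of a set of size $D=d-2$. Each value of $|I|$ corresponds to $d$ ordered pairs. The conditional contribution of the cycle is therefore at most
$$\frac{k(d-k)}{d-1}\sum_{i=0}^Dc_i\leq C(d-1).$$
It remains to average over $k$ and to sum over the cycles, whose lengths add up to $2n$.\qed

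\section{Resampling a bounded number of edges.}\label{sec:resample}

\begin{definition}
The \emph{resampling chain} on $\cU(\sigma)$ erases $\min(K,n)$ edges chosen uniformly. It then matches their half-edges again, uniformly among the ways that produce a unicellular map.
\end{definition}

This chain is reversible for the uniform law. The following proof is the local-to-global argument of \cite{AL,ALO}, written in terms of variances.

\begin{theorem}\label{thm:resample}
For every permutation $\sigma$ of $2n$ points with $\cU(\sigma)\neq\emptyset$, the resampling chain has relaxation time at most $n^K$.
\end{theorem}
\begin{proof}
We may assume $n>K$. List the edges of $\alpha$ in uniform random order $e_1,\dots,e_n$. Consider the operator $PF=\EE[F(\alpha)\mid e_1]$, between the $L^2$ spaces of $\alpha$ and of $e_1$. Then $PP^*$ is the Markov kernel $(e,f)\mapsto\PP(f\in\alpha\mid e\in\alpha)/n$. On centred functions its action is unchanged if we subtract $\PP(f\in\alpha)/n$ from each entry. After this subtraction, every row has $\ell^1$ norm at most $K/n$ by Lemma~\ref{lem:key}. The eigenvalues of $PP^*$ on centred functions are thus at most $K/n$, which means:
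\begin{equation}\label{eq:onestep}
\Var\EE[F\mid e_1]\leq\frac Kn\Var F.
\end{equation}

Let $V_j=\EE\Var(F\mid e_1,\dots,e_j)$. By Lemma~\ref{lem:contract}, given $e_1,\dots,e_j$ the other edges form a uniform element of $\cU(\sigma/e_1/\cdots/e_j)$. So (\ref{eq:onestep}) applies to them, and gives $V_{j+1}\geq(1-\frac K{n-j})V_j$ for $j<n-K$. Consequently:
$$V_{n-K}\geq\prod_{r=K+1}^n\frac{r-K}{r}\cdot\Var F=\binom nK^{-1}\Var F.$$
Finally, $V_{n-K}$ equals $\frac12\EE[(F(X_0)-F(X_1))^2]$ for the resampling chain.
\end{proof}

Contractions create vertices of large degree. This is why the key lemma was needed for all $\sigma$, although only precubic maps appear in the sequel.

\section{From resampling to flips.}\label{sec:flips}

Fix $g,p$ with $n=6g+2p-3\geq5$ (for $n=3$ there is a single state). Let $\sigma$ be a permutation of $2n$ points with $p$ fixed points, one of them distinguished if $p\geq1$, and with all other cycles of length $3$. Each $\alpha\in\cU(\sigma)$ defines an element of $\cT_{g,p}$. By the orbit-stabilizer formula, the uniform law projects to $\pi$.

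In this section maps may have isolated vertices, each counting for one corner and one face.

\begin{definition}
Two maps are \emph{$r$-close} if they become isomorphic after deleting at most $r$ edges from each, and forgetting roots and isolated vertices.
\end{definition}

The parameter $r$ is subadditive along a sequence of maps. Our aim is the following statement.

\begin{proposition}\label{prop:path}
There is an absolute constant $r$ with the following property. If $\alpha,\alpha'\in\cU(\sigma)$ share all but at most $K$ of their edges, then their images $\ft,\ft'\in\cT_{g,p}$ are joined by a sequence of flips, all of whose terms are $r$-close to $\ft$.
\end{proposition}

\subsection{Sliding edges}

A \emph{slide} moves one end of an edge along an adjacent side of another edge, from one extremity of that side to the other. Deleting an edge $e$ from a unicellular map leaves two faces, with one end of $e$ in each. By slides, each end of $e$ can be brought to any corner of its face, and the map remains unicellular.

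For a map $\h$, let $\cX_k(\h)$ be the set of unicellular maps obtained by adding $k$ \emph{new} edges, and no vertex, to $\h$. The next lemma is a relative form of the handle-sliding argument in the classification of surfaces.

\begin{lemma}\label{lem:slides}
Any two elements of $\cX_k(\h)$ are joined, inside $\cX_k(\h)$, by slides of new edges.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. It is enough to find a map $\h'$, made of $\h$ and one more edge, such that every $\m\in\cX_k(\h)$ can be brought by slides into $\cX_{k-1}(\h')$.

Suppose that $\h$ has one face, and fix a corner $x$ of $\h$. Take the ends of the new edges in the order in which the tour of this face meets them after $x$, and slide them back one by one into $x$. Then we can take for $\h'$ the map $\h$ with a loop in the corner $x$.

Otherwise, fix corners $x,y$ in different faces of $\h$, and let $\h'$ be $\h$ with an edge from $x$ to $y$. Number the sides of $\m$ cyclically along its face, and call corner $i$ the corner preceding side $i$. We may assume that corner $1$ lies in $x$ and that corner $j+1$ lies in $y$. Put $\phi(i)=i+1$ if side $i$ belongs to $\h$. If it is new, put $\phi(i)=\bar\imath+1$, where $\bar\imath$ is the opposite side. The cycles of the permutation $\phi$ correspond to the faces of $\h$.

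If no new edge had exactly one side in $\{1,\dots,j\}$, then $\phi$ would map this set onto $\{2,\dots,j+1\}$. The orbit of $1$ would then contain $j+1$, contrary to the choice of $x$ and $y$. So such a new edge exists. Deleting it leaves corners $1$ and $j+1$ in different faces, and we slide its ends to these corners.
\end{proof}

\subsection{Moving a leaf}

A \emph{leaf move} removes a leaf from a precubic unicellular map, smooths the resulting vertex of degree $2$, and grafts the leaf back in the middle of any side.

\begin{lemma}\label{lem:leaf}
A leaf move between unrooted maps can be performed by flips. So can a change of root in $\cT_{g,p}$. In both cases, all intermediate maps are $C$-close to the initial one.
\end{lemma}
\begin{proof}
Let $\ft_0$ be the map without the leaf, and graft the leaf on the successive sides of the face of $\ft_0$. If two consecutive sides meet at a vertex of degree $3$, the two maps obtained differ by a flip. If they meet at a leaf of $\ft_0$, the two maps are the same, and two sibling leaves exchange their roles. This proves the first assertion.

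For the second one, start with the root as the moving leaf and make a complete tour. At each leaf of $\ft_0$, the moving leaf takes its place and the former occupant goes on. We come back to the same map, rooted at the next leaf, and we repeat as needed. Every intermediate map is one leaf move away from the initial map.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:path}}

Let $\h$ consist of the vertices of $\sigma$ and the edges common to $\alpha$ and $\alpha'$. We \emph{mark} the $p$ vertices which are fixed points of $\sigma$. By Lemma~\ref{lem:slides}, $\ft$ and $\ft'$ are joined by slides in $\cX_k(\h)$, for some $k\leq K$. The intermediate maps need not be precubic, and we now repair this.

An \emph{expansion} of a marked unicellular map $\m$ is a marked map $\hat\m$ such that:
\begin{itemize}
\item all the degrees of $\hat\m$ are at most $3$, and its marked vertices are leaves;
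\item $\m$ is obtained from $\hat\m$ by contracting disjoint trees, each containing at most one mark.
\end{itemize}
The \emph{reduction} of $\hat\m$ is obtained by pruning unmarked leaves recursively, and then smoothing vertices of degree $2$. Let $\cR(\m)$ be the nonempty set of reductions of expansions of $\m$. Its elements are unrooted precubic unicellular maps of genus $g$ with $p$ leaves. Clearly $\ft\in\cR(\ft)$ and $\ft'\in\cR(\ft')$.

In an expansion, each vertex is replaced by a plane tree joining its \emph{terminals}: its half-edges and, if it is marked, one marked leaf. Pruning and smoothing inside this tree do not affect the reduction. So we may assume that the tree is binary, or trivial when there are at most two terminals. We make three observations.

\smallskip\noindent$\bullet$ \emph{If $\m$ and $\m'$ differ by a slide, then $\cR(\m)\cap\cR(\m')\neq\emptyset$.}
Stop the slide halfway, with the moving end attached to a new unmarked vertex in the middle of the other edge. This map contracts onto both $\m$ and $\m'$, so each of its expansions is an expansion of both.

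\smallskip\noindent$\bullet$ \emph{The set $\cR(\m)$ is connected by flips and leaf moves.}
Binary plane trees with the same cyclically ordered terminals are connected by flips. The place of a mark among the terminals can be changed by regrafting the marked leaf. We check the effect of these two operations on the reduction.

An edge is pruned exactly when it cuts off a tree without marks. Hence a flip in $\hat\m$ does not change which of the four neighbouring half-edges survive. If all four survive, the reduction undergoes a flip, and otherwise it is unchanged. When a marked leaf is regrafted, the two reductions become equal once this leaf is removed, so they differ by a leaf move.

\smallskip\noindent$\bullet$ \emph{For $\m\in\cX_k(\h)$, all elements of $\cR(\m)$ are $C$-close to $\ft$.}
At most $4K$ vertices meet a new edge in $\ft$ or in $\m$, and their degrees are at most $2K+3$. Their trees in $\hat\m$ thus contain boundedly many vertices, which we call exceptional. Every other vertex is as in $\ft$: it is a marked leaf or an unmarked vertex of degree $3$. The pruned part is a forest whose vertices of degree at most $2$ in $\hat\m$ are all exceptional, so it has bounded size. It follows that only boundedly many vertices are smoothed. The rest of the map is untouched.

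\smallskip
These observations give a path of flips and leaf moves from $\ft$ to $\ft'$, as unrooted maps, which stays $C$-close to $\ft$. By Lemma~\ref{lem:leaf} we replace the leaf moves by flips. If $p\geq1$, we carry the root along this path, and correct it at the end by Lemma~\ref{lem:leaf} again.\qed

\subsection{The mixing time}

\begin{theorem}\label{thm:flip}
There is an absolute constant $C$ such that, for all $g,p\geq0$ with $n=6g+2p-3\geq3$, the relaxation time and the mixing time of the flip walk on $\cT_{g,p}$ are at most $n^C$.
\end{theorem}
\begin{proof}
We compare the two chains along paths, as in \cite{DSC}. Let $\cN(\ft)$ be the set of elements of $\cT_{g,p}$ that are $r$-close to $\ft$. Such an element is obtained by deleting at most $r$ edges, inserting at most $2r$ half-edges in corners or at new vertices, and choosing a root. Hence $M=\max_\ft|\cN(\ft)|\leq n^C$.

Let $\Gamma(\fs)$ be the sum of $(F(\fs)-F(\fs'))^2$ over the flip neighbours $\fs'$ of $\fs$. The path of Proposition~\ref{prop:path} can be taken simple, so the Cauchy--Schwarz inequality gives $(F(\ft)-F(\ft'))^2\leq M\sum_{\fs\in\cN(\ft)}\Gamma(\fs)$. We apply Theorem~\ref{thm:resample} to the lift of $F$ to $\cU(\sigma)$. Since closeness is symmetric and $\pi(\ft)\leq2n\,\pi(\fs)$, we get:
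$$\Var_\pi F\leq n^KM\sum_\ft\pi(\ft)\sum_{\fs\in\cN(\ft)}\Gamma(\fs)\leq2n^{K+1}M^2\sum_\fs\pi(\fs)\Gamma(\fs).$$
Each flip has probability at least $1/(2n)$, so $t_{\mathrm{rel}}\leq8n^{K+2}M^2$. We conclude by (\ref{eq:mix}), since $\min\pi\geq1/|\cU(\sigma)|\geq(2n)^{-n}$.
\end{proof}

\section{The case of many vertices: triangulations and spanning trees.}\label{sec:many}

Let $\mathcal{C}_{g,v}$ be the set of triangulations of the closed surface of genus $g$ with $v$ vertices and $E=6g+3v-6\geq3$ edges. Loops and multiple edges are allowed. An edge $e$ of $T$ can be flipped if it borders two distinct triangles, and we write $T^e$ for the result. Otherwise we put $T^e=T$. Let $\tau(T)$ be the number of spanning trees of $T$.

\begin{definition}
The \emph{weighted flip walk} on $\mathcal{C}_{g,v}$ picks an edge $e$ uniformly, and moves to $T^e$ with probability $\frac12\min(1,\tau(T^e)/\tau(T))$.
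\end{definition}

This is the Metropolis chain for the law $\pi_\tau(T)\propto\tau(T)/|\Aut T|$. We need one known result on trees.

\begin{othertheorem}[\cite{CS}]\label{thm:cs}
The leaf translation chain on rooted plane trees with $v$ vertices, whose steps move a leaf to a neighbouring corner, is reversible for the uniform law and has relaxation time at most polynomial in $v$.
\end{othertheorem}

\begin{theorem}\label{thm:tree}
There is an absolute constant $C$ such that, for all $g$ and $v$, the relaxation time and the mixing time of the weighted flip walk on $\mathcal{C}_{g,v}$ are at most $E^C$.
\end{theorem}
\begin{proof}
The case $v=1$ is Theorem~\ref{thm:flip}. Let $v\geq2$ and $p=2v-2$, so that $n=6g+2p-3\leq2E$. We use the classical operation of cutting a surface along a spanning tree. It identifies triangulations carrying a rooted spanning tree with pairs $(\fd,\ft)$, where $\fd$ is a rooted plane tree with $v$ vertices and $\ft\in\cT_{g,p}$. If $\fd$ and $\ft$ are uniform and independent, the glued triangulation $T(\fd,\ft)$ has law $\pi_\tau$.

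Given $F$, let $\mu(\fd)$ and $V(\fd)$ be the mean and the variance of $F(T(\fd,\ft))$ for fixed $\fd$. They do not depend on the root of $\fd$, and
$$\Var_{\pi_\tau}F=\EE V(\fd)+\Var\mu(\fd).$$

\noindent{\bf Step 1: the tree is fixed.}
A flip of $\ft$ is a flip of an edge $e$ of $T$ outside the tree. The spanning trees of $T$ that avoid $e$ are also spanning trees of $T^e$, so there are at most $\min(\tau(T),\tau(T^e))$ of them. Theorem~\ref{thm:flip} therefore gives:
\begin{equation}\label{eq:fibre}
\EE V(\fd)\leq n^C\sum_T\pi_\tau(T)\sum_e\min\Big(1,\frac{\tau(T^e)}{\tau(T)}\Big)\big(F(T^e)-F(T)\big)^2.
\end{equation}

\noindent{\bf Step 2: the tree moves.}
For $v=2$ there is only one tree, so let $v\geq3$. Suppose that $\fd'$ is obtained from $\fd$ by moving a leaf $x$ from a vertex $y$ to a vertex $z$, along a side of the edge $yz$. Consider the $\ft$ for which the corner between $xy$ and this side is filled by a single triangle $xyz$. Removing that triangle puts them in bijection with $\cT_{g,p-1}$. Their proportion is $\delta=|\cT_{g,p-1}|/|\cT_{g,p}|$. We have $\delta\geq1/(2n)$, because every element of $\cT_{g,p}$ arises by grafting a leaf on an element of $\cT_{g,p-1}$.

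Now replace $xy$ by $xz$ in the spanning tree. The triangulation does not change, the tree becomes $\fd'$, and the same triangle fills the corner between $xz$ and $zy$. This is a bijection onto the analogous set for $\fd'$. So $F$ has the same average $\lambda$ on both sets. By the Cauchy--Schwarz inequality, $(\lambda-\mu(\fd))^2\leq V(\fd)/\delta$, and likewise for $\fd'$. Hence:
$$(\mu(\fd)-\mu(\fd'))^2\leq4n\,\big(V(\fd)+V(\fd')\big).$$
Averaging over a stationary step of the chain of Theorem~\ref{thm:cs} gives $\Var\mu(\fd)\leq n^C\,\EE V(\fd)$.

Together with (\ref{eq:fibre}), this bounds the relaxation time. The mixing time follows from (\ref{eq:mix}), as $\min\pi_\tau\geq4^{-v}(2n)^{-n}$.
\end{proof}

\begin{corollary}
The unweighted flip walk on $\mathcal{C}_{g,v}$, which flips a uniform edge with probability $1/2$, has mixing time at most $E^C\binom{E}{v-1}$. For fixed $v$, this is polynomial in the genus.
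\end{corollary}
\begin{proof}
We have $1\leq\tau\leq\binom E{v-1}$. Work with the unnormalized measures $1/|\Aut T|$ and $\tau(T)/|\Aut T|$. Passing from the first to the second does not decrease the minimum over $\lambda$ of the integral of $(F-\lambda)^2$. It multiplies the weight of each transition by $\min(\tau(T),\tau(T^e))\leq\binom E{v-1}$. So the unweighted relaxation time is at most $\binom E{v-1}$ times the weighted one, and (\ref{eq:mix}) applies.
\end{proof}

\section*{A concluding remark}

We have not obtained a polynomial bound for the unweighted walk when the genus and the number of vertices both grow. The Marcus--Schaeffer bijection suggests attacking this case through \emph{labelled} unicellular maps, to which slicing still applies (\cite{Ch1}). This would require a version of Lemma~\ref{lem:key} in which only half-edges with compatible labels can be matched, together with a control of the profile of the labels.

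\end{document}
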